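\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,bm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\mbs}{{\mathbb{S}^1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\U}{\bm{U}}
\newcommand{\F}{\bm{F}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\av}{\sigma_{\rm av}}
\newcommand{\veps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\begin{document}

\title[Tension determination for a rough interface]{The Tension Determination Problem for a Rough Interface between Two Stokes Fluids}
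\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a closed inextensible filament separate two Stokes fluids in the plane. For a $C^2$ filament and equal viscosities, Kuo, Lai, Mori and Rodenberg showed that an applied force determines the tension $\sigma$ unless the filament is a circle, and that $\sigma\in C^{1,\gamma}$ if the tangential force is $C^{0,\gamma}$. We prove the same dichotomy, in the class of finite dissipation, for every chord-arc curve and every viscosity ratio. The estimates depend on the curve only through its chord-arc constant. The oscillation of $\sigma$ stays bounded as the curve tends to a circle, and its mean grows at most like the inverse square root of the isoperimetric deficit. We then show that $\sigma\in C^{1,\gamma}$ as soon as the curve is $C^{1,(1+\gamma)/2}$. For equal viscosities we prove that this exponent cannot be lowered, using an explicit formula for the tension operator whose quadratic form is M\"obius invariant.
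\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Model Formulation}
Vesicles and red blood cells are commonly modeled as inextensible membranes in a viscous fluid. The tension in such a membrane is a Lagrange multiplier, and it has to be recovered at each instant from the shape of the membrane and the forces acting on it. This paper studies how much regularity of the shape that step requires, and how it degenerates near a circle.

Let $\Gamma\subset\R^2$ be a rectifiable Jordan curve of length $2\pi$, with interior $\Omega_1$ and exterior $\Omega_2$. Let $\X(s)$, $s\in\mbs=\R/2\pi\mathbb{Z}$, be its counter-clockwise arclength parametrization, translated so that $\int_\mbs\X ds=0$. We identify $\R^2$ with $\mathbb{C}$, so that $a\cdot b=\operatorname{Re}(a\bar b)$. The unit tangent $\bt=\p_s\X$ and the outward normal $\bm n=-i\bt$ exist almost everywhere. The viscosity $\mu$ equals a constant $\mu_j>0$ in $\Omega_j$, and the stress is
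\[
\Sigma=2\mu D\bm u-p\mathbb{I},\qquad D\bm u=\tfrac12(\nabla\bm u+(\nabla\bm u)^T).
\]
Given a force density $\F$ of mean zero, the tension determination problem asks for $\bm u,p$ and $\sigma$ such that
\begin{align}
\nabla\cdot\Sigma=0,\quad \nabla\cdot\bm u&=0 &&\text{in }\R^2\setminus\Gamma,\label{e:stokes}\\
\jump{\bm u}=0,\quad \jump{\Sigma\bm n}&=\F+\p_s(\sigma\bt) &&\text{on }\Gamma,\label{e:jump}\\
\bt\cdot\p_s\U&=0 &&\text{on }\Gamma.\label{e:inext}
\end{align}
Here $\U=\bm u\circ\X$, and $\jump{\cdot}$ is the interior value minus the exterior value.

The closest earlier result is that of Kuo, Lai, Mori and Rodenberg \cite[Theorem 1.2]{KLMR}. They take $\mu_1=\mu_2=1$, $\X\in C^2$, $\F\cdot\bt\in C^{0,\gamma}$ and $\F\cdot\bm n\in C^0$. They obtain a tension $\sigma\in C^{1,\gamma}$, which is unique exactly when $\Gamma$ is not a circle. Garc\'ia-Ju\'arez, Kuo and Mori \cite{GKM} build on this to solve the dynamic problem for $C^{2,\gamma}$ initial curves, and they attribute that restriction on the data to the tension problem. They also give the formal uniqueness argument for $\mu_1\neq\mu_2$, but their analysis is for equal viscosities.

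There are related results in other settings. Zhou \cite{Zhou} treats open filaments with $\X\in H^{3/2+\veps}$ in a single fluid. As in \cite{KLMR,GKM}, the tension operator is inverted there by Fredholm theory. Ohm \cite{Ohm} obtains $H^{1/2}$ tensions on $H^{7/2}$ curves in a nonlocal filament model. Weak formulations based on an inf-sup inequality appear in the work discussed in \cite[Remark 1.3]{KLMR}, and in Lengeler's study \cite{Len} of smooth viscous membranes in three dimensions, where spheres are the exceptional shapes.

\subsection{Well-posedness and Regularity}
We write $|s-t|$ for the distance on $\mbs$ and $\Delta f=f(s)-f(t)$. Our only standing assumption on the curve is the chord-arc condition
\begin{equation}\label{e:chordarc}
|\X|_*:=\inf_{s\neq t}\frac{|\Delta\X|}{|s-t|}\geq m>0,
\end{equation}
which is also assumed in \cite{KLMR}. It allows corners and spirals. Unless stated otherwise, $C$ and the constants implied by $\asymp$ depend only on $m,\mu_1,\mu_2$. Function spaces and integrals are over $\mbs$ when no domain is indicated, and $\av$ is the mean of $\sigma$. Set
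\[
[f]^2=\iint\frac{|\Delta f|^2}{|s-t|^2}\,ds\,dt,\qquad \norm{f}_{H^{1/2}}^2=\norm{f}_{L^2}^2+[f]^2 .
\]
The elements of $H^{-1/2}$ with mean zero are the derivatives $\F=\p_s\Psi$ of functions $\Psi\in H^{1/2}$, and $\norm{\F}_{H^{-1/2}}\asymp[\Psi]$.

Let $\dot H^1$ be the Hilbert space of vector fields $\bm v\in H^1_{\rm loc}(\R^2)$ with $\nabla\bm v\in L^2(\R^2)$, modulo constants. Such fields have traces $\bm v\circ\X\in H^{1/2}$ (Lemma \ref{l:trace}). The space of tensions is
\[
\mc E=\{\sigma\in L^2(\mbs;\R)\mid \sigma\bt\in H^{1/2}\},
\]
which is a Hilbert space with norm $\norm{\sigma\bt}_{H^{1/2}}$.

\begin{definition}[Solution with Finite Dissipation]\label{d:sol}
A triple $(\bm u,p,\sigma)\in\dot H^1\times L^2(\R^2)\times\mc E$ solves the tension determination problem if $\nabla\cdot\bm u=0$ and
\begin{align}
\int_{\R^2}(2\mu D\bm u:D\bm v-p\nabla\cdot\bm v)\,d\bm x&=\dual{\F+\p_s(\sigma\bt)}{\bm v\circ\X}&&\text{for all }\bm v\in\dot H^1,\label{e:weak}\\
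\dual{\p_s(w\bt)}{\U}&=0&&\text{for all }w\in\mc E.\label{e:weakinext}
\end{align}
\end{definition}

Proposition \ref{p:class} justifies this definition. An integrable tension that produces a flow of finite dissipation must lie in $\mc E$, and \eqref{e:weakinext} describes exactly the $H^{1/2}$ closure of the pointwise constraint \eqref{e:inext}. The free constant in $\bm u$ can be chosen so that $\bm u\to0$ at infinity (Appendix \ref{a:layer}).

We measure the distance from $\Gamma$ to a circle by
\begin{equation}\label{e:W}
\delta=1-\frac{|\Omega_1|}{\pi},\qquad \Y=\bt-i\X,\qquad W(s)=\int\frac{|\Delta\Y|^2}{|s-t|^2}\,dt\in[0,\infty].
\end{equation}
Each of these vanishes identically if and only if $\Gamma$ is a circle. We use the convention $\infty\cdot0=0$, and write $\chi_{\Omega_1}$ for the indicator function of $\Omega_1$.

\begin{theorem}\label{t:main}
Suppose $\X$ satisfies \eqref{e:chordarc}, $\mu_1,\mu_2>0$, and $\F=\p_s\Psi$ with $\Psi\in H^{1/2}$. Then the tension determination problem has a solution $(\bm u,p,\sigma)$.
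\begin{enumerate}
\item If $\Gamma$ is not a circle, the solution is unique.
\item If $\Gamma$ is a circle, the solutions are $(\bm u,p+c\chi_{\Omega_1},\sigma+c)$, $c\in\R$.
\end{enumerate}
In both cases every solution satisfies
\begin{equation}\label{e:mainest}
\norm{\nabla\bm u}_{L^2(\R^2)}^2+\norm{p-\av\chi_{\Omega_1}}_{L^2(\R^2)}^2+[\sigma]^2+\int W\sigma^2ds+\delta\av^2\leq C[\Psi]^2,
\end{equation}
where $C$ depends only on $m,\mu_1,\mu_2$.
\end{theorem}

Thus only the mean of the tension can become large near a circle, and it is $O(\delta^{-1/2})$. This rate is attained (Remark \ref{r:rate}).

We next turn to regularity. Let $\mc Hf(s)=\frac1{2\pi}\,{\rm p.v.}\!\int\cot(\frac{s-t}2)f(t)\,dt$ be the Hilbert transform. If $\alpha>1/2$, multiplication by a $C^{0,\alpha}$ function is bounded on $H^{1/2}$, and by duality on $H^{-1/2}$. This defines the product $\bt\cdot\F$ below.

\begin{theorem}\label{t:holder}
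Let $\mu_1,\mu_2>0$, $0<\gamma<1$ and $\alpha=(1+\gamma)/2$. Suppose $\X\in C^{1,\alpha}$ satisfies \eqref{e:chordarc} and $\F=\p_s\Psi$ with $\Psi\in C^{0,\alpha}$. Then, for any solution,
\[
\sigma\in C^{1,\gamma}\quad\text{if and only if}\quad\bt\cdot\F\in C^{0,\gamma}.
\]
In that case
\begin{gather}
\norm{\sigma}_{C^{1,\gamma}}\leq C\big(\norm{\bt\cdot\F}_{C^{0,\gamma}}+\norm{\Psi}_{C^{0,\alpha}}+|\av|\big),\label{e:holderest}\\
2(\mu_1+\mu_2)\p_s\U+\mc H\big(\F+\p_s(\sigma\bt)\big)\in C^{0,\gamma},\label{e:Ureg}
\end{gather}
where $C$ now depends also on $\gamma$ and $\norm{\X}_{C^{1,\alpha}}$.
\end{theorem}

In particular $\sigma\in C^{1,\gamma}$ if $\F\cdot\bt\in C^{0,\gamma}$ and $\F\cdot\bm n\in L^{2/(1-\gamma)}$. The tension is then smoother than the curve that carries it. The assumption on the curve is the best possible in the H\"older scale.

\begin{theorem}\label{t:sharp}
Let $\mu_1=\mu_2=1$, $0<\gamma<1$ and $0<\alpha<(1+\gamma)/2$. There are a curve $\X\in C^{1,\alpha}$ with $|\X|_*>0$ and a force $\F\in C^\infty$ of mean zero, with $\F\cdot\bt,\ \F\cdot\bm n\in C^{0,\gamma}$, whose tension does not belong to $C^{1,\gamma}$.
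\end{theorem}

\begin{remark}
Theorems \ref{t:main} and \ref{t:holder} contain \cite[Theorem 1.2]{KLMR}. Under the hypotheses of that theorem they give $\sigma\in C^{1,\gamma}$, so the total force $\F+\p_s(\sigma\bt)$ is continuous. By \eqref{e:conv}, $\bm u$ and $p$ are its layer potentials, which satisfy \eqref{e:jump} pointwise \cite[Theorem 2.1]{KLMR}. Conversely, a solution in the sense of \cite{KLMR} is given by these potentials up to a constant in $p$ \cite[Proposition 2.4]{KLMR}, so it satisfies Definition \ref{d:sol} by Proposition \ref{p:class}(3). The assertions in \cite{KLMR} about $\p_s\U$ follow from \eqref{e:Ureg}.
\end{remark}

\subsection{Behavior of $\mc L$ on a general curve}
As in \cite{KLMR}, let $\mc L\sigma=\bt\cdot\p_s\U$, where $\U$ is the interface velocity produced by the force $\p_s(\sigma\bt)$ alone. On a rough curve this means $\dual{\mc L\sigma}{w}=-\dual{\p_s(w\bt)}{\U}$ for $\sigma,w\in\mc E$. In place of the Fredholm alternative we use the following comparison of $-\mc L$ with the fractional Schr\"odinger operator $\mc H\p_s+W$.

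\begin{theorem}\label{t:form}
Suppose $\X$ satisfies \eqref{e:chordarc}. Then $\mc E=\{\sigma\in H^{1/2}\mid\int W\sigma^2ds<\infty\}$, and for $\sigma\in\mc E$,
\begin{equation}\label{e:form}
-\dual{\mc L\sigma}{\sigma}\asymp[\sigma]^2+\int W\sigma^2ds,\qquad \delta\norm{\sigma}_{L^2}^2\leq -C\dual{\mc L\sigma}{\sigma}.
\end{equation}
If $\X\in H^{3/2}$, the top eigenvalue $\lambda=\sup\{\dual{\mc L\sigma}{\sigma}\mid\sigma\in\mc E,\ \norm{\sigma}_{L^2}=1\}$ satisfies
\begin{equation}\label{e:eig}
C^{-1}\max\Big\{\delta,\ \frac{[\Y]^2}{1+\norm{W}_{L^\infty}}\Big\}\leq-\lambda\leq C[\Y]^2 .
\end{equation}
\end{theorem}

In \cite[Theorem 1.6]{KLMR} the top eigenvalue is expanded along a fixed one-parameter family of $C^2$ perturbations of the circle. The bounds \eqref{e:eig} require no closeness to a circle. They determine $\lambda$ up to a constant factor on bounded subsets of $C^{1,\alpha}$, $\alpha>1/2$, since $W$ is bounded there.

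The difficulty in Theorem \ref{t:form} is to bound $[\sigma]$. On a smooth curve one uses $\bt\cdot\p_s(\sigma\bt)=\p_s\sigma$. Under \eqref{e:chordarc} alone, $\bt$ is merely measurable and this identity has no meaning. We replace it by a covering argument, which shows that the tangent of a chord-arc curve cannot reverse its direction without turning through the directions in between.

Theorem \ref{t:sharp} rests on a formula for $\mc L$. Define $\theta(s,t)$ modulo $2\pi$ by
\begin{equation}\label{e:theta}
\frac{\bt(s)\bt(t)}{(\Delta\X)^2}=\frac{e^{i\theta}}{|\Delta\X|^2},
\end{equation}
where the products are complex. This is the conformal angle in the Doyle--Schramm formula for the M\"obius energy of a curve; see \cite{KS,MW}.

\begin{proposition}\label{p:formula}
Let $\mu_1=\mu_2=1$, and let $\X\in C^{1,\alpha}$, $1/2<\alpha<1$, satisfy \eqref{e:chordarc}. For $\sigma\in H^{1/2}$,
\begin{equation}\label{e:formula}
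\mc L\sigma(s)=\lim_{\veps\to0}\frac1{4\pi}\int_{|s-t|>\veps}\frac{\sigma(t)\cos2\theta-\sigma(s)\cos\theta}{|\Delta\X|^2}\,dt\quad\text{in }H^{-1/2}.
\end{equation}
Consequently $\dual{\mc L\sigma}{\sigma}$ is unchanged when $\Gamma$, together with the function $\sigma$ on it, is moved by a M\"obius transformation with no pole on $\Gamma$.
\end{proposition}

Theorems \ref{t:main} and \ref{t:form} are proved in Section \ref{s:wp}. Theorems \ref{t:holder} and \ref{t:sharp} and Proposition \ref{p:formula} are proved in Section \ref{s:holder}. Appendix \ref{a:layer} derives the boundary integral equation in the form we need.

\section{Well-posedness on Chord-Arc Curves}\label{s:wp}

\subsection{Stokes Interface Problem}
We quote two results.
\begin{itemize}
\item[(A)] A bi-Lipschitz embedding of the unit circle into $\mathbb{C}$ extends to a bi-Lipschitz homeomorphism of $\mathbb{C}$, whose constants depend only on those of the embedding (Tukia \cite{Tuk}; explicit constants are in \cite[Theorem 1.1]{Kov}).
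\item[(B)] If $O$ is a bounded John domain and $f\in L^2(O)$ has mean zero, there is $\bm v\in H^1_0(O)$ with $\nabla\cdot\bm v=f$ and $\norm{\nabla\bm v}_{L^2(O)}\leq C\norm{f}_{L^2(O)}$. The constant depends only on the John constant of $O$ \cite{ADM,DRS}.
\end{itemize}
We also use the standard fact that $C_c^\infty(\R^2)$ is dense in $\dot H^1$. It implies that $2\int_{\R^2}|D\bm v|^2=\int_{\R^2}|\nabla\bm v|^2$ for divergence-free $\bm v\in\dot H^1$.

\begin{lemma}\label{l:trace}
Every $\bm v\in\dot H^1$ has a trace satisfying
\[
[\bm v\circ\X]\leq C\norm{\nabla\bm v}_{L^2(\R^2)},\qquad \int(\bm v\circ\X)\cdot\bm n\,ds=\int_{\Omega_1}\nabla\cdot\bm v\,d\bm x.
\]
Conversely, if $\bm\xi\in H^{1/2}$ and $\int\bm\xi\cdot\bm n\,ds=0$, then $\bm\xi$ is the trace of a divergence-free field $\bm v$ with $\norm{\nabla\bm v}_{L^2(\R^2)}\leq C[\bm\xi]$.
\end{lemma}
\begin{proof}
By (A) there is a bi-Lipschitz map $\Xi$ of the plane with $\Xi(e^{is})=\X(s)$, with constants depending only on $m$. Composition with $\Xi$ is an isomorphism of $\dot H^1$, so the trace estimate follows from the one on the unit circle. For smooth $\bm v$ the flux identity is Green's theorem for a rectifiable Jordan curve, and it extends by density.

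For the converse we may assume that $\bm\xi$ has mean zero, since $\int\bm n\,ds=0$. Let $B_r$ be the disk of radius $r$ about the origin. Extend $\bm\xi$ harmonically to both sides of the unit circle, and cut off to obtain $\bm v_0\in H^1_0(B_2)$. Then $\bm v_1=\bm v_0\circ\Xi^{-1}$ has trace $\bm\xi$, and $\norm{\nabla\bm v_1}_{L^2(\R^2)}\leq C[\bm\xi]$. By the flux identity $\nabla\cdot\bm v_1$ has mean zero on $\Omega_1=\Xi(B_1)$, and hence also on $\Xi(B_2\setminus\overline{B_1})$. These sets are bi-Lipschitz images of a disk and an annulus, so they are John domains with constants depending only on $m$. Apply (B) to $\nabla\cdot\bm v_1$ in each of them, and subtract the two resulting fields from $\bm v_1$.
\end{proof}

Let $\Phi\in H^{1/2}$. There is a unique pair $(\bm u_\Phi,p_\Phi)\in\dot H^1\times L^2(\R^2)$ with $\nabla\cdot\bm u_\Phi=0$ and
\begin{equation}\label{e:uPhi}
\int_{\R^2}(2\mu D\bm u_\Phi:D\bm v-p_\Phi\nabla\cdot\bm v)\,d\bm x=\dual{\p_s\Phi}{\bm v\circ\X}\quad\text{for all }\bm v\in\dot H^1.
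\end{equation}
Indeed, $\bm u_\Phi$ is given by the Riesz representation theorem on divergence-free fields. The pressure exists and is unique because the divergence maps $\dot H^1$ onto $L^2(\R^2)$, the gradient of the inverse Laplacian being an isometric right inverse. This also gives
\begin{equation}\label{e:upest}
\norm{\nabla\bm u_\Phi}_{L^2(\R^2)}+\norm{p_\Phi}_{L^2(\R^2)}\leq C[\Phi].
\end{equation}
Since $\p_s(i\X)=-\bm n$, the flux identity shows that
\begin{equation}\label{e:iX}
\bm u_{i\X}=0,\qquad p_{i\X}=\chi_{\Omega_1}.
\end{equation}
Write $\U_\Phi=\bm u_\Phi\circ\X$ and
\[
\mc D(\Phi_1,\Phi_2)=\int_{\R^2}2\mu D\bm u_{\Phi_1}:D\bm u_{\Phi_2}\,d\bm x=\dual{\p_s\Phi_2}{\U_{\Phi_1}}.
\]
In this notation $-\dual{\mc L\sigma}{w}=\mc D(\sigma\bt,w\bt)$.

\begin{proposition}\label{p:diss}
For $\Phi\in H^{1/2}$, $\ \mc D(\Phi,\Phi)^{1/2}\asymp\min_{c\in\R}[\Phi-ic\X]$.
\end{proposition}
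\begin{proof}
The left side is the norm of the functional $\bm v\mapsto\dual{\p_s\Phi}{\bm v\circ\X}$ on divergence-free fields, normed by $(\int2\mu|D\bm v|^2)^{1/2}$. By Lemma \ref{l:trace} it is comparable to the norm of $\p_s\Phi$ on the hyperplane $\{\int\bm\xi\cdot\bm n\,ds=0\}$ of $H^{1/2}$ modulo constants. By the Hahn--Banach theorem, the latter is the least norm on the whole space of an extension $\p_s\Phi+c\bm n=\p_s(\Phi-ic\X)$.
\end{proof}

\subsection{Coercivity of the Operator $\mc L$}
We begin with two geometric lemmas.

\begin{lemma}\label{l:flip}
Let $m_0>0$ and $0<\ell\leq\pi$. Let $Z:\mbs\to\mathbb{C}$ be measurable, with $|Z|=1$ and $|\int_JZ\,ds|\geq m_0|J|$ for every arc $J$ of length at most $\ell$. Then, for every real $\sigma\in L^2$,
\[
[\sigma]\leq C(m_0,\ell)\,[\sigma Z].
\]
\end{lemma}
\begin{proof}
We first show that, for any arc $I$ with $|I|\leq\ell$ and any $b\in\mathbb{C}$,
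\begin{equation}\label{e:local}
\min_{a\in\R}\int_I(\sigma-a)^2ds\leq C(m_0)\int_I|\sigma Z-b|^2ds.
\end{equation}
Write $b=a\omega$ with $a\in\R$ and $|\omega|=1$, and let $\bar\omega Z=Z_1+iZ_2$. After replacing $(a,\omega)$ by $(-a,-\omega)$ if necessary, we have $\int_IZ_1\geq0$. Since $|Z|=1$,
\begin{equation}\label{e:split}
|\sigma Z-b|^2=(\sigma-aZ_1)^2+a^2Z_2^2 .
\end{equation}
Let $s$ be a Lebesgue point of $Z_1$ in the interior of $I$ with $Z_1(s)<0$. The integral of $Z_1$ is negative on a small open arc around $s$ and nonnegative on $I$. Enlarging the small arc continuously, we find an open arc $J$ with $s\in J\subset I$ and $\int_JZ_1=0$. On this arc $m_0|J|\leq|\int_JZ_2|$, and so $m_0^2|J|\leq\int_JZ_2^2$. Any compact set of such points $s$ is covered by finitely many such arcs, with no point lying in more than two. Hence
\[
|\{s\in I\mid Z_1<0\}|\leq2m_0^{-2}\int_IZ_2^2\,ds.
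\]
We have $1-Z_1\leq|Z_2|$ where $Z_1\geq0$, and $1-Z_1\leq2$ everywhere. Therefore
\[
\int_I(1-Z_1)^2ds\leq(1+8m_0^{-2})\int_IZ_2^2\,ds.
\]
Since $\sigma-a=(\sigma-aZ_1)-a(1-Z_1)$, this and \eqref{e:split} give \eqref{e:local}.

To conclude, it suffices to know that, with constants depending on $\ell$,
\begin{equation}\label{e:osc}
[f]^2\asymp\int_0^\ell\int_\mbs\Big(\min_b\int_s^{s+r}|f-b|^2dt\Big)ds\,\frac{dr}{r^3}.
\end{equation}
Let $\varpi(h)=\norm{f(\cdot+h)-f}_{L^2}^2$. The minimum in \eqref{e:osc} equals $\frac1{2r}\iint_{[s,s+r]^2}|\Delta f|^2$, so the right side equals
\[
\int_0^\ell\varpi(h)\int_h^\ell\frac{r-h}{r^4}\,dr\,dh.
\]
The inner integral is at most $1/(6h^2)$, and at least $1/(12h^2)$ when $h\leq\ell/2$. Now \eqref{e:osc} follows from $[f]^2=2\int_0^\pi\varpi(h)h^{-2}dh$ and $\varpi(2h)\leq4\varpi(h)$.
\end{proof}

\begin{lemma}\label{l:Y}
We have $\norm{\X}_{L^2}\geq C^{-1}$ and $\pi\delta\leq\norm{\Y}_{L^2}^2\leq4\pi\delta$. Moreover,
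\[
\norm{\Y}_{L^2}\leq C\norm{\bt-ic\X}_{L^2}\quad\text{for all }c\in\R.
\]
\end{lemma}
\begin{proof}
The first bound follows from $|\X(s+\pi)-\X(s)|\geq\pi m$. As in Hurwitz's proof of the isoperimetric inequality, write $\X=\sum_{k\neq0}X_ke^{iks}$. Then $\sum k^2|X_k|^2=1$ and $|\Omega_1|=\frac12\int\bt\cdot i\X\,ds=\pi\sum k|X_k|^2$. Thus
\[
\delta=\sum k(k-1)|X_k|^2,\qquad\norm{\bt-ic\X}_{L^2}^2=2\pi\sum(k-c)^2|X_k|^2 .
\]
The second assertion follows, because $\frac12\leq\frac{k-1}k\leq2$ for $k\neq0,1$. So does the third when $|c-1|\leq\frac12$, because then $|k-c|\geq\frac12|k-1|$.

It remains to show that $\norm{\bt-ic\X}_{L^2}\geq C^{-1}$ when $|c-1|\geq\frac12$. Otherwise there are curves $\X_j$ satisfying \eqref{e:chordarc} and numbers $c_j$ with $|c_j-1|\geq\frac12$ and $\norm{\bt_j-ic_j\X_j}_{L^2}\to0$. The $c_j$ are bounded by the first assertion. Along a subsequence, $c_j\to c$, $\X_j\to\X$ uniformly, and $\bt_j\to ic\X$ in $L^2$. Hence $\X=\X(0)e^{ics}$. This limit is periodic and satisfies \eqref{e:chordarc}, so $c=\pm1$. Since $c\norm{\X}_{L^2}^2=\lim\int\bt_j\cdot i\X_j\,ds\geq0$, we get $c=1$, a contradiction.
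\end{proof}

\begin{proposition}\label{p:N}
For real $\sigma\in L^2$ let $N=\min_{c\in\R}[\sigma\bt-ic\X]\in[0,\infty]$. Then
\[
N^2\asymp[\sigma\bt-i\av\X]^2\asymp[\sigma]^2+\int W\sigma^2ds,\qquad\delta\av^2\leq CN^2 .
\]
\end{proposition}
\begin{proof}
Suppose first that $N<\infty$, and write
\begin{equation}\label{e:decomp}
\sigma\bt=ic\X+b+\bm R,\qquad c\in\R,\quad b\in\mathbb{C},\quad\int\bm R\,ds=0,\quad[\bm R]=N.
\end{equation}
Note that $\norm{\bm R}_{L^2}\leq CN$ and $\norm{\X}_{L^\infty}+[\X]\leq C$.

\emph{Step 1: $[\sigma]\leq CN$.} If $c=0$, this is Lemma \ref{l:flip} with $Z=\bt$. Otherwise let $\zeta=\X+b/(ic)$, so that $\sigma\bt=ic\zeta+\bm R$. Taking the scalar product with $i\bt$ eliminates $\sigma$ and gives
\begin{equation}\label{e:radial}
|c|\,|\zeta\cdot\bt|\leq|\bm R|,\qquad\text{where }\zeta\cdot\bt=\tfrac12\p_s|\zeta|^2 .
\end{equation}
We distinguish two cases.

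Suppose $|\zeta(s_0)|<m$ for some $s_0$. Then $|\zeta(s_0+\pi)|>2m$ by \eqref{e:chordarc}. Integrating \eqref{e:radial} gives $3m^2|c|\leq2\norm{\bm R}_{L^1}\leq CN$. Hence $[\sigma\bt]\leq CN$, and Lemma \ref{l:flip} applies again with $Z=\bt$.

Suppose instead that $|\zeta|\geq m$ everywhere. Then $\omega=i\zeta/|\zeta|$ is Lipschitz with constant $1/m$. The unimodular function $Z=\bar\omega\bt$ satisfies
\[
\Big|\int_JZ\,ds\Big|\geq m|J|-\frac{|J|^2}m\geq\frac m2|J|\quad\text{for }|J|\leq\frac{m^2}2 .
\]
Moreover $\sigma Z=c|\zeta|+\bar\omega\bm R$. By \eqref{e:radial}, $\norm{\p_s(c|\zeta|)}_{L^2}\leq\norm{\bm R}_{L^2}/m$. Also $[\bar\omega\bm R]\leq[\bm R]+C\norm{\bm R}_{L^2}$. Hence $[\sigma Z]\leq CN$, and Lemma \ref{l:flip} gives the claim.

\emph{Step 2: the mean.} By \eqref{e:decomp}, $\av\bt-ic\X=b+\bm R-(\sigma-\av)\bt$. The left side has mean zero, so Step 1 gives
\[
\norm{\av\bt-ic\X}_{L^2}\leq\norm{\bm R}_{L^2}+\norm{\sigma-\av}_{L^2}\leq CN.
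\]
By Lemma \ref{l:Y}, $|\av|\norm{\Y}_{L^2}\leq CN$, and thus $\delta\av^2\leq CN^2$. Since $i(\av-c)\X=(\av\bt-ic\X)-\av\Y$, we also get $|\av-c|\leq CN$. Therefore
\begin{equation}\label{e:Nav}
N\leq[\sigma\bt-i\av\X]\leq CN.
\end{equation}

\emph{Step 3: the potential.} Let $\sigma$ now be any real function in $H^{1/2}$. We have
\[
\sigma\bt-i\av\X=\sigma\Y+i(\sigma-\av)\X,\qquad\Delta(\sigma\Y)=\sigma(s)\Delta\Y+\Y(t)\Delta\sigma .
\]
Here $|\Y|\leq C$ and $[(\sigma-\av)\X]\leq C[\sigma]$. It follows that each of the quantities $[\sigma\bt-i\av\X]$ and $(\int W\sigma^2ds)^{1/2}$ is at most the other plus $C[\sigma]$. Together with Step 1 and \eqref{e:Nav}, this proves the equivalences, including the fact that the three quantities are finite simultaneously.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:form}]
A real $\sigma\in L^2$ lies in $\mc E$ if and only if $N<\infty$. The description of $\mc E$ and \eqref{e:form} therefore follow from Propositions \ref{p:diss} and \ref{p:N}, using $\delta\leq1$ and $\norm{\sigma}_{L^2}^2\leq2\pi\av^2+C[\sigma]^2$. This gives $-\lambda\geq C^{-1}\delta$. Since $\int W\,ds=[\Y]^2$, a constant $\sigma$ gives the upper bound in \eqref{e:eig}. Finally,
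\[
\av^2[\Y]^2\leq2\int W\sigma^2ds+2\norm{W}_{L^\infty}\norm{\sigma-\av}_{L^2}^2,\qquad[\Y]^2\leq2\pi\norm{W}_{L^\infty}.
\]
Hence $[\Y]^2\norm{\sigma}_{L^2}^2\leq-C(1+\norm{W}_{L^\infty})\dual{\mc L\sigma}{\sigma}$, which is the remaining bound.
\end{proof}

\subsection{Proof of Well-posedness}
\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:uPhi}, a triple is a solution if and only if $(\bm u,p)=(\bm u_{\Psi+\sigma\bt},p_{\Psi+\sigma\bt})$ and
\begin{equation}\label{e:LM}
\mc D(\sigma\bt,w\bt)=-\mc D(\Psi,w\bt)\quad\text{for all }w\in\mc E.
\end{equation}
Both sides are bounded on $\mc E$. By Propositions \ref{p:diss} and \ref{p:N},
\[
\norm{\sigma\bt}_{H^{1/2}}^2\leq C\big(\mc D(\sigma\bt,\sigma\bt)+\av^2\big),\qquad\delta\av^2\leq C\mc D(\sigma\bt,\sigma\bt).
\]
If $\Gamma$ is not a circle, then $\delta>0$ and the form is coercive on $\mc E$. The Lax--Milgram theorem gives a unique solution of \eqref{e:LM}.

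If $\Gamma$ is a circle, the form is coercive on the subspace $\{\av=0\}$, and we solve \eqref{e:LM} uniquely there. In this case $\bt=i\X$. By \eqref{e:iX}, equation \eqref{e:LM} holds trivially for $w=1$, and adding a constant $c$ to $\sigma$ only adds $c\chi_{\Omega_1}$ to $p$. This proves (2).

Taking $w=\sigma$ in \eqref{e:LM} gives $\mc D(\sigma\bt,\sigma\bt)\leq\mc D(\Psi,\Psi)\leq C[\Psi]^2$. Propositions \ref{p:diss} and \ref{p:N} then bound the last three terms on the left of \eqref{e:mainest}. They also give $[\Phi_0]\leq C[\Psi]$ for $\Phi_0=\Psi+\sigma\bt-i\av\X$. By \eqref{e:iX} we have $\bm u=\bm u_{\Phi_0}$ and $p-\av\chi_{\Omega_1}=p_{\Phi_0}$, so \eqref{e:upest} bounds the first two terms.
\end{proof}

\begin{remark}\label{r:rate}
Let $\X\in H^{3/2}$ and $\Psi=-\Y$. By \eqref{e:iX}, $(0,\chi_{\Omega_1},1)$ is a solution, and $\int W\sigma^2ds=[\Psi]^2$. Now take the polar graph of $1+\veps\cos2\varphi$, rescaled to length $2\pi$. Then $\delta=\frac32\veps^2+O(\veps^3)$ and $\norm{\Y}_{C^1}=O(\veps)$, so $[\Psi]^2\leq C\delta\av^2$. The power of $\delta$ in \eqref{e:mainest} is therefore optimal. A mean tension that diverges as the excess area vanishes is familiar from formal expansions for nearly spherical vesicles \cite{Sei}.
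\end{remark}

We close this section by justifying the choice of $\mc E$ in Definition \ref{d:sol}.

\begin{proposition}\label{p:class}
Let $\X$ and $\F$ be as in Theorem \ref{t:main}.
\begin{enumerate}
\item Suppose $(\bm u,p,\sigma)\in\dot H^1\times L^2(\R^2)\times L^1$ satisfies \eqref{e:weak} for $\bm v\in C_c^\infty(\R^2)$, with the tension term read as $-\int\sigma\bt\cdot\p_s(\bm v\circ\X)\,ds$. Then $\sigma\in\mc E$.
\item A function $\U\in H^{1/2}$ satisfies \eqref{e:weakinext} if and only if it is a limit in $H^{1/2}$ of Lipschitz functions that satisfy \eqref{e:inext} almost everywhere.
\item $C^1\subset\mc E$ if and only if $\X\in H^{3/2}$. In that case $C^1$ is dense in $\mc E$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) There is $M$ such that $|\int\sigma\bt\cdot\p_s(\bm v\circ\X)\,ds|\leq M\norm{\nabla\bm v}_{L^2(\R^2)}$ for $\bm v\in C_c^\infty(\R^2)$. This extends to compactly supported Lipschitz $\bm v$ by mollification, under which $\p_s(\bm v\circ\X)$ converges weak-$*$ in $L^\infty$. If $\bm\xi$ is smooth with mean zero, the extension $\bm v_1$ in the proof of Lemma \ref{l:trace} is such a field; its construction does not use the flux condition. Hence $|\int\sigma\bt\cdot\p_s\bm\xi\,ds|\leq CM[\bm\xi]$, which means that $\sigma\bt\in H^{1/2}$.

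(2) Let $\mc I$ be the space of Lipschitz functions satisfying \eqref{e:inext} almost everywhere. By the Hahn--Banach theorem it suffices to show that its annihilator in $H^{-1/2}$ is $\{\p_s(w\bt)\mid w\in\mc E\}$. These functionals clearly annihilate $\mc I$. Conversely, $\mc I$ contains the constants, so an element of the annihilator has the form $\p_s\Phi$ with $\Phi\in H^{1/2}$. Then $\int f\,\Phi\cdot\bm n\,ds=0$ for every real $f\in L^\infty$ with $\int f\bm n\,ds=0$. Hence $\Phi\cdot\bm n=b\cdot\bm n$ for a constant vector $b$, and $\Phi-b=w\bt$ with $w\in\mc E$.

(3) The conditions $1\in\mc E$, $\bt\in H^{1/2}$ and $W\in L^1$ are equivalent, and they imply $C^1\subset\mc E$. By Proposition \ref{p:N}, the norm of $\mc E$ is equivalent to that of $H^{1/2}\cap L^2(W\,ds)$. The truncations of $\sigma\in\mc E$ converge to $\sigma$ in this norm by dominated convergence. The mollifications of a bounded $\sigma\in\mc E$ converge in $H^{1/2}$ and boundedly almost everywhere, hence also in $L^2(W\,ds)$.
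\end{proof}

The chord-arc curves in (3) are the Weil--Petersson curves \cite{Bis}. On rougher curves the tension is forced to vanish at the singularities. For a polygon, $W$ is comparable to the inverse distance to the nearest vertex. In the extreme case that $W=\infty$ almost everywhere, $\mc E=\{0\}$. The curve then carries no tension, and by (2) the constraint disappears on taking the closure.

\section{H\"older Regularity of the Tension}\label{s:holder}
In this section $\X\in C^{1,\alpha}$ with $1/2<\alpha<1$. Constants may also depend on $\norm{\X}_{C^{1,\alpha}}$ and the H\"older exponents. Since $\bt$ is a multiplier on $H^{\pm1/2}$, we have $\mc E=H^{1/2}$, and \eqref{e:weakinext} says that $\bt\cdot\p_s\U=0$ in $H^{-1/2}$. Furthermore,
\begin{equation}\label{e:tangential}
\bt\cdot\p_s(\sigma\bt)=\p_s\sigma\quad\text{for }\sigma\in H^{1/2}.
\end{equation}
Indeed, this holds for smooth unit vector fields. Mollifying the tangent angle gives such fields converging to $\bt$ in $C^{0,\alpha'}$, $1/2<\alpha'<\alpha$.

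We follow \cite{KLMR} in splitting the problem into a Hilbert transform, a commutator and a smoothing remainder. The difference is that our operators act on a primitive of the force, so that the curvature never appears.

\subsection{Kernel and Commutator Estimates}
Call a scalar or matrix kernel $k$ \emph{admissible} if
\[
k(s,t)=\frac{B(s,t)}{\sin^2\frac{s-t}2},\qquad B\in C^{0,\alpha}(\mbs\times\mbs),\quad B(s,s)=0.
\]
For such a kernel let $T_kf(s)=\int k(s,t)(f(t)-f(s))\,dt$. We write $[\mc H,a]g=\mc H(ag)-a\mc Hg$. The following estimates are of a standard type.

\begin{lemma}\label{l:ops}
Let $k$ be admissible, $a\in C^{0,\alpha}$ and $1/2\leq\beta<1$. The operators $T_k$ and $[\mc H,a]\p_s$ are bounded from $H^{1/2}$ to $L^2$, and from $H^{1/2}\cap C^{0,\beta}$ to $C^{0,\alpha+\beta-1}$.
\end{lemma}
\begin{proof}
Write $r=|s-t|$. An admissible kernel satisfies
\[
|k(s,t)|\leq Cr^{\alpha-2},\qquad|k(s+h,t)-k(s,t)|\leq C|h|^\alpha r^{-2}\quad\text{for }r\geq2|h|.
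\]
Since $r^{2\alpha-2}$ is integrable, the Cauchy--Schwarz inequality gives $|T_kf(s)|^2\leq C\int|\Delta f|^2r^{-2}dt$. This is the first bound for $T_k$. Now let $\norm{f}_{C^{0,\beta}}\leq1$. Then $T_kf$ is bounded, because $\alpha+\beta>1$. In $T_kf(s+h)-T_kf(s)$, the region $r<2|h|$ contributes at most $C\int_0^{3|h|}r^{\alpha+\beta-2}dr$. On the rest, the integrand is
\[
\big(k(s+h,t)-k(s,t)\big)\big(f(t)-f(s+h)\big)-k(s,t)\big(f(s+h)-f(s)\big),
\]
which is at most $C(|h|^\alpha r^{\beta-2}+|h|^\beta r^{\alpha-2})$ in size. Both regions contribute $O(|h|^{\alpha+\beta-1})$.

For the commutator we use a paraproduct. Let $P_j$ be the de la Vall\'ee Poussin operator that preserves frequencies of size at most $2^j$ and removes those of size greater than $2^{j+1}$. Let $a_0=P_0a$ and $a_j=(P_j-P_{j-1})a$. Then $\norm{a_j}_{L^\infty}\leq C2^{-j\alpha}\norm{a}_{C^{0,\alpha}}$, and $\sum a_j$ converges to $a$ in $C^{0,\alpha'}$ for $\alpha'<\alpha$. The operator $[\mc H,a_j]$ annihilates frequencies of size greater than $2^{j+1}$. Hence
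\[
[\mc H,a]\p_sf=\mc H\Pi f-\Pi\mc Hf,\qquad\Pi f=\sum_{j\geq0}a_j\,\p_sP_{j+1}f.
\]
The $j$-th term of $\Pi f$ is a trigonometric polynomial of degree at most $2^{j+3}$. Its $L^2$ norm is at most $C2^{j(1/2-\alpha)}[f]$, and its supremum is at most $C2^{j(1-\alpha-\beta)}\norm{f}_{C^{0,\beta}}$. Thus $\Pi$ has both mapping properties, the second by Bernstein's inverse approximation theorem. Since $\mc H$ is bounded on all the spaces involved, so does the commutator.
\end{proof}

The next lemma is proved in Appendix \ref{a:layer}. In it
\[
G(\bm x)=\frac1{4\pi}\Big(-\log|\bm x|\,\mathbb{I}+\frac{\bm x\otimes\bm x}{|\bm x|^2}\Big),\qquad\mu_0=\frac{\mu_1+\mu_2}2 .
\]

\begin{lemma}\label{l:bie}
There are admissible kernels $k_1,k_2$ such that, for all $\Phi\in H^{1/2}$,
\begin{equation}\label{e:bie}
\mu_0\p_s\U_\Phi=-\tfrac14\mc H\p_s\Phi+T_{k_1}\Phi+(\mu_1-\mu_2)T_{k_2}\U_\Phi .
\end{equation}
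The first kernel is $k_1=-\p_s\p_t\big(G(\Delta\X)\big)-\big(16\pi\sin^2\frac{s-t}2\big)^{-1}\mathbb{I}$.
\end{lemma}

\begin{proposition}\label{p:R}
For $\Phi\in H^{1/2}$,
\begin{equation}\label{e:R}
4\mu_0\,\bt\cdot\p_s\U_\Phi=-\mc H(\bt\cdot\p_s\Phi)+\mc R\Phi .
\end{equation}
The operator $\mc R$ is bounded from $H^{1/2}$ to $L^2$, and from $H^{1/2}\cap C^{0,\beta}$ to $C^{0,\alpha+\beta-1}$ for $1/2\leq\beta<1$. The same is true of $\mc R_0\Phi=4\mu_0\p_s\U_\Phi+\mc H\p_s\Phi$.
\end{proposition}
\begin{proof}
Normalize $\U_\Phi$ to have mean zero. By \eqref{e:bie},
\[
\mc R_0\Phi=\p_s(4\mu_0\U_\Phi+\mc H\Phi)=4T_{k_1}\Phi+4(\mu_1-\mu_2)T_{k_2}\U_\Phi .
\]
Since $[\U_\Phi]\leq C[\Phi]$, Lemma \ref{l:ops} gives $\mc R_0\Phi\in L^2$. Thus $4\mu_0\U_\Phi+\mc H\Phi\in H^1\subset C^{0,1/2}$. If also $\Phi\in C^{0,\beta}$, it follows that $\U_\Phi\in C^{0,1/2}$. Lemma \ref{l:ops} then shows that $\mc R_0\Phi$ is continuous, so $\U_\Phi\in C^{0,\beta}$. A third application gives $\mc R_0\Phi\in C^{0,\alpha+\beta-1}$. Each step comes with the corresponding norm bound. Finally, \eqref{e:R} holds with
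\[
\mc R\Phi=\bt\cdot\mc R_0\Phi+\sum_{j=1}^2[\mc H,\tau_j]\p_s\Phi_j,
\]
where $\tau_j,\Phi_j$ are the components of $\bt,\Phi$. Lemma \ref{l:ops} applies to the commutators.
\end{proof}

\subsection{Proof of Regularity}
\begin{proof}[Proof of Theorem \ref{t:holder}]
Let $\Phi=\Psi+\sigma\bt$, so that $\bt\cdot\p_s\U_\Phi=0$. By \eqref{e:tangential} and \eqref{e:R}, $\mc H(\p_s\sigma+\bt\cdot\F)=\mc R\Phi$. Applying $\mc H$, we obtain
\begin{equation}\label{e:boot}
\p_s\sigma+\bt\cdot\F=-\mc H\mc R\Phi+(\bt\cdot\F)_{\rm av}.
\end{equation}
Suppose $\bt\cdot\F\in C^{0,\gamma}$. We use \eqref{e:boot} and Proposition \ref{p:R} three times. Since $\Phi\in H^{1/2}$, we get $\sigma\in H^1$, and so $\Phi\in C^{0,1/2}$. Taking $\beta=1/2$, we get $\p_s\sigma\in C^{0,\gamma/2}$, and so $\Phi\in C^{0,\alpha}$. Taking $\beta=\alpha$, we get $\p_s\sigma\in C^{0,\gamma}$, because $2\alpha-1=\gamma$.

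The proof of Theorem \ref{t:main} gives $\norm{\sigma\bt}_{H^{1/2}}\leq C([\Psi]+|\av|)$. Starting from this bound, the three steps yield \eqref{e:holderest}. The function in \eqref{e:Ureg} is $\mc R_0\Phi$, which lies in $C^{0,\gamma}$ by Proposition \ref{p:R}.

Conversely, if $\sigma\in C^{1,\gamma}$, then $\Phi\in C^{0,\alpha}$, and \eqref{e:boot} gives $\bt\cdot\F\in C^{0,\gamma}$.
\end{proof}

\subsection{Computation of the Kernel of $\mc L$}
For the rest of this section $\mu_1=\mu_2=1$.

\begin{proof}[Proof of Proposition \ref{p:formula}]
The Fourier multipliers of the operators
\[
f\mapsto\frac1{4\pi}\int_{|s-t|>\veps}\frac{f(s)-f(t)}{\sin^2\frac{s-t}2}\,dt
\]
are nonnegative and increase to that of $\mc H\p_s$ as $\veps\to0$. Let $M=-\p_s\p_t(G(\Delta\X))$. Lemma \ref{l:bie} then gives, in $H^{-1/2}$,
\begin{equation}\label{e:LM2}
\mc L\sigma(s)=\lim_{\veps\to0}\int_{|s-t|>\veps}\bt(s)\cdot M\big(\sigma(t)\bt(t)-\sigma(s)\bt(s)\big)\,dt.
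\end{equation}
Write
\[
z=\Delta\X=\rho e^{i\phi},\qquad\bt(s)=e^{i(\phi+a)},\qquad\bt(t)=e^{i(\phi+b)},
\]
so that $\theta=a+b$ and $\p_s\phi=\sin a/\rho$. For a fixed vector $v\in\mathbb{C}$,
\begin{equation}\label{e:Gcomplex}
4\pi G(z)v=\big(\tfrac12-\log\rho\big)v+\tfrac12e^{2i\phi}\bar v.
\end{equation}
Differentiating $\log z$ and $e^{2i\phi}=z/\bar z$, we find
\[
\p_s\p_t\log\rho=\frac{\cos\theta}{\rho^2},\qquad\p_s\p_te^{2i\phi}=\frac{2e^{2i\phi}}{\rho^2}\big(\cos(a-b)-e^{-i\theta}\big).
\]
Therefore
\[
4\pi\rho^2\,\bt(s)\cdot M\bt(t)=\cos\theta\cos(a-b)-\operatorname{Re}\big[(\cos(a-b)-e^{-i\theta})e^{-i\theta}\big]=\cos2\theta .
\]
For the other term in \eqref{e:LM2}, we keep the $t$ derivative outside:
\[
4\pi\,\bt(s)\cdot M\bt(s)=\frac{\cos\theta}{\rho^2}-\frac12\p_t\operatorname{Re}\Big[\overline{\bt(s)}^{\,2}\,\p_se^{2i\phi}\Big]=\frac{\cos\theta}{\rho^2}-\p_t\Big(\frac{\sin a\sin2a}\rho\Big).
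\]
Since $|\sin a|\leq C|s-t|^\alpha$, the last term contributes $O(\veps^{2\alpha-1})|\sigma(s)|$ to \eqref{e:LM2}. This proves \eqref{e:formula}.

Pairing \eqref{e:formula} with $\sigma$ and symmetrizing, we obtain
\[
-\dual{\mc L\sigma}{\sigma}=\frac1{8\pi}\iint\frac{(\Delta\sigma)^2\cos\theta+2\sigma(s)\sigma(t)(\cos\theta-\cos2\theta)}{|\Delta\X|^2}\,ds\,dt.
\]
The integral converges absolutely, because $\theta=O(|s-t|^\alpha)$ modulo $2\pi$. Both sides are invariant under dilations, so the identity holds for curves of any length. The form $dz_1dz_2/(z_1-z_2)^2$ is M\"obius invariant. By \eqref{e:theta}, so are its argument $\theta$ and its modulus $ds\,dt/|\Delta\X|^2$.
\end{proof}

Let $g(\theta)=\cos\theta-\cos2\theta=\frac32\theta^2+O(\theta^4)$. We may rewrite \eqref{e:formula} as
\begin{equation}\label{e:LV}
\mc L\sigma=-\tfrac14\mc H\p_s\sigma+T_{k_3}\sigma-V\sigma,\qquad V(s)=\frac1{4\pi}\int\frac{g(\theta)}{|\Delta\X|^2}\,dt,
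\end{equation}
where
\[
k_3=\frac{|q|^{-2}\cos2\theta-1}{16\pi\sin^2\frac{s-t}2},\qquad q(s,t)=\frac{\Delta\X}{e^{is}-e^{it}} .
\]
The function $q$ is $C^{0,\alpha}$ and nonvanishing on $\mbs\times\mbs$, with $q(s,s)=-ie^{-is}\bt(s)$. Also $e^{i\theta}=-\bt(s)\bt(t)e^{-i(s+t)}\bar q/q$, which equals $1$ on the diagonal. Hence $k_3$ is admissible.

\subsection{Optimality of the Exponent}
The term in \eqref{e:LV} that limits the regularity of $\sigma$ is $V\sigma$.

\begin{lemma}\label{l:baire}
Let $0<\gamma<1$ and $1/2<\alpha<(1+\gamma)/2$. There is a curve $\X\in C^{1,\alpha}$ with $|\X|_*>0$ for which $V$ is not $C^{0,\gamma}$ on any arc.
\end{lemma}
\begin{proof}
Consider the closure of $C^\infty(\mbs;\mathbb{C})$ in $C^{1,\alpha}$, and let $\mc X$ be its open subset on which $|Z|_*>0$. We do not require unit speed. For $Z\in\mc X$ set
\[
\theta_Z=\arg\frac{\p_sZ(s)\,\p_tZ(t)}{(\Delta Z)^2},\qquad w_Z=\frac{|\p_tZ(t)|}{|\Delta Z|^2},\qquad V_Z(s)=\int g(\theta_Z)w_Z\,dt.
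\]
Up to a constant factor and a $C^1$ change of variable, $V_Z$ is the function $V$ of the normalized curve. The integrand is $O(|s-t|^{2\alpha-2})$ locally uniformly in $Z$, so $Z\mapsto V_Z(s)$ is continuous. Thus, for an open arc $I$ with rational endpoints and $n\in\mathbb{N}$, the set
\[
\mc X_{I,n}=\{Z\in\mc X\mid|\Delta V_Z|\leq n|s-t|^\gamma\text{ for }s,t\in I\}
\]
is closed in $\mc X$. By Baire's theorem it suffices to show that it has no interior.

Suppose it has. Then it contains a neighborhood of a smooth $Z$. After shifting the parameter we may assume $0\in I$. Fix a real $\psi\in C_c^\infty(\R)$, $\psi\not\equiv0$, and an exponent $\alpha<\nu<(1+\gamma)/2$. For $|s|\leq\pi$ let
\[
Z_\veps(s)=Z(s)+i\,\p_sZ(0)\,\eta\veps\,\psi(s/\veps),\qquad\eta=\veps^\nu .
\]
Then $Z_\veps\to Z$ in $C^{1,\alpha}$, so $Z_\veps\in\mc X_{I,n}$ for small $\veps$. We have $\theta_{Z_\veps}=\theta_Z+\vartheta$, where
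\[
\vartheta=\arg\frac{\p_sZ_\veps(s)}{\p_sZ(s)}+\arg\frac{\p_tZ_\veps(t)}{\p_tZ(t)}-2\arg\frac{\Delta Z_\veps}{\Delta Z}.
\]
This function is $O(\eta)$, vanishes on the diagonal, and has $t$ derivative $O(\eta/\veps)$. With $r=|s-t|$, we therefore have
\[
|\vartheta|\leq C\eta\min(1,r/\veps),\qquad|\theta_Z|\leq Cr,\qquad w_{Z_\veps}=w_Z(1+O(\eta)),\qquad w_Z\leq Cr^{-2}.
\]
Since $|g(a+b)-g(a)-g(b)|\leq C|a||b|$, it follows that
\begin{equation}\label{e:Vdiff}
V_{Z_\veps}(s)-V_Z(s)=\int g(\vartheta)w_{Z_\veps}\,dt+O(\eta|\log\veps|).
\end{equation}
Put $s=\veps x$ and $t=\veps y$. For fixed $x\neq y$,
\[
\frac\vartheta\eta\to\vartheta_0(x,y)=\psi'(x)+\psi'(y)-2\frac{\psi(x)-\psi(y)}{x-y}.
\]
Multiply \eqref{e:Vdiff} by $\veps/\eta^2$. The error term tends to zero because $\nu<1$. Dominated convergence, with majorant $C\min(1,|x-y|^{-2})$, gives
\[
\frac\veps{\eta^2}(V_{Z_\veps}-V_Z)(\veps x)\to\frac{3J(x)}{2|\p_sZ(0)|},\qquad J(x)=\int_\R\frac{\vartheta_0(x,y)^2}{(x-y)^2}\,dy.
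\]
Both curves lie in $\mc X_{I,n}$. The values of the left side at two fixed points thus differ by $O(\veps^{1+\gamma-2\nu})$, which tends to zero. Hence $J$ is constant.

On the other hand, for $x$ outside the support of $\psi$,
\[
\vartheta_0(x,y)=\psi'(y)+\frac{2\psi(y)}{x-y}=(x-y)^2\,\p_y\Big(\frac{\psi(y)}{(x-y)^2}\Big).
\]
So $J(x)>0$ for such $x$, while $J(x)\to0$ as $x\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Increasing $\alpha$ if necessary, we may assume that $\max(\gamma,\frac12)<\alpha<(1+\gamma)/2$. Take the curve of Lemma \ref{l:baire}. It is not a circle, since $V=0$ on a circle. Let $\Psi$ be smooth and $\F=\p_s\Psi$. Then $\F\cdot\bt$ and $\F\cdot\bm n$ lie in $C^{0,\gamma}$.

Suppose the corresponding tension lies in $C^{1,\gamma}$. Let $\beta=1+\gamma-\alpha\in(\frac12,1)$. Proposition \ref{p:R} gives $\mc L\sigma=-\bt\cdot\p_s\U_\Psi\in C^{0,\gamma}$, and Lemma \ref{l:ops} gives $T_{k_3}\sigma\in C^{0,\gamma}$. By \eqref{e:LV}, $V\sigma\in C^{0,\gamma}$. Then $V$ is $C^{0,\gamma}$ near any point where $\sigma\neq0$, and so $\sigma\equiv0$.

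It remains to find a smooth $\Psi$ with nonzero tension. The tension for $\Psi=-\bt$ is $\sigma=1$. By \eqref{e:mainest}, the map $\Psi\mapsto\sigma$ is continuous from $H^{1/2}$ to $L^2$. Any smooth $\Psi$ close enough to $-\bt$ in $H^{1/2}$ will therefore do.
\end{proof}

\section{Conclusion and Future Outlook}
We have shown that the tension determination problem is well posed under the chord-arc condition alone, for any viscosity ratio, with the circle as the only shape on which uniqueness fails. We have also identified $(1+\gamma)/2$ as the H\"older exponent of the tangent that a $C^{1,\gamma}$ tension requires. The optimality of this exponent, like formula \eqref{e:formula}, was proved only for equal viscosities.

In the dynamic problem both length and area are conserved, and hence so is $\delta$. For a non-circular interface, estimate \eqref{e:mainest} therefore controls the tension in terms of the force for as long as the chord-arc constant stays positive. This may help in lowering the regularity of the initial data in \cite{GKM}, which we have not attempted. Lemma \ref{l:flip} is one-dimensional, and we do not know whether Theorem \ref{t:main} has an analogue for Lipschitz surfaces in $\R^3$.

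\appendix
\section{Layer Potentials}\label{a:layer}
Let $\X$ satisfy \eqref{e:chordarc}, let $\Phi\in H^{1/2}$, and write $(\bm u,p,\U)=(\bm u_\Phi,p_\Phi,\U_\Phi)$. By \eqref{e:uPhi}, the pair $(\mu_2\bm u,p)$ solves the Stokes system of unit viscosity in $\R^2$ with the compactly supported force $\bm f$ defined by
\[
\dual{\bm f}{\bm v}=\dual{\p_s\Phi}{\bm v\circ\X}-(\mu_1-\mu_2)\int_{\Omega_1}2D\bm u:D\bm v\,d\bm x.
\]
Tempered solutions of the homogeneous Stokes system are polynomials. Since $\nabla\bm u$ and $p$ are square integrable, it follows that
\begin{equation}\label{e:conv}
\mu_2\bm u=G*\bm f+\text{const},\qquad p=\frac{\bm x^T}{2\pi|\bm x|^2}*\bm f .
\end{equation}
As $\bm f$ annihilates constants, $G*\bm f\to0$ at infinity.

Equation \eqref{e:RA} below is the classical integral equation for a viscous drop \cite{RA}. We derive it because we need it for weak solutions on $C^{1,\alpha}$ curves.

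\begin{proof}[Proof of Lemma \ref{l:bie}]
For admissible kernels, both sides of \eqref{e:bie} are continuous from $H^{1/2}$ to $H^{-1/2}$. We may therefore assume that $\Phi$ is smooth.

The stress of the Stokeslet is $-\pi^{-1}x_ix_jx_k/|\bm x|^4$. When its pole $\bm x$ lies in $\Omega_2$, this stress is smooth and divergence free near $\overline{\Omega_1}$. Using $\nabla\cdot\bm u=0$ and Green's theorem in $\Omega_1$, we obtain from \eqref{e:conv}, for any constant vector $b$,
\[
\mu_2\bm u(\bm x)=\int G(\bm x-\X(t))\p_t\Phi\,dt-(\mu_1-\mu_2)\int K(\bm x,t)(\U(t)-b)\,dt+\text{const}.
\]
The constant does not depend on $b$, and
\[
K(\bm x,t)=-\frac1\pi\frac{\bm y\otimes\bm y}{|\bm y|^2}\,\frac{\bm y\cdot\bm n(t)}{|\bm y|^2},\qquad\bm y=\X(t)-\bm x.
\]
On a short arc of $\Gamma$, fix a transversal direction pointing into $\Omega_2$, and let $\bm x\to\X(s)$ along it. Then $|\bm y|\geq C^{-1}|s-t|$. For almost every $s$ we have $\bm u(\bm x)\to\U(s)$ and $\int|\Delta\U|\,|s-t|^{-1}dt<\infty$, the latter because $\U\in H^{1/2}$. Take $b=\U(s)$. Dominated convergence gives
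\begin{equation}\label{e:RA}
\mu_2\U(s)=\int G(\Delta\X)\p_t\Phi\,dt-(\mu_1-\mu_2)\int K(\X(s),t)(\U(t)-\U(s))\,dt+\text{const}.
\end{equation}

We now express the two kernels through $q=\Delta\X/(e^{is}-e^{it})$. This function is continuous, nonvanishing and symmetric on $\mbs\times\mbs$. Its winding numbers in $s$ and in $t$ are equal. Their sum is the winding number of $q(s,s)=-ie^{-is}\bt(s)$, which is zero by the theorem of turning tangents. So $\log q$ has a continuous branch. With $\phi=\arg\Delta\X$,
\[
e^{2i\phi}=-e^{i(s+t)}\frac q{\bar q},\qquad\frac{\bm y\cdot\bm n(t)}{|\bm y|^2}=\p_t\phi=\frac12+\p_t\arg q\quad\text{at }\bm x=\X(s).
\]
Using \eqref{e:Gcomplex}, we obtain
\[
G(\Delta\X)=-\frac1{4\pi}\log\Big|2\sin\frac{s-t}2\Big|\,\mathbb{I}+A_1,\qquad K(\X(s),t)=-\frac1{4\pi}\mathbb{I}+\p_tA_2,
\]
where the real $2\times2$ matrices $A_j(s,t)$ act on $v\in\mathbb{C}$ by
\[
4\pi A_1v=\big(\tfrac12-\log|q|\big)v+\tfrac12e^{2i\phi}\bar v,\qquad-2\pi A_2v=(\arg q)\,v+\tfrac1{2i}e^{2i\phi}\bar v.
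\]
Each $A_j$ is a smooth function of $(e^{is},e^{it},\log q)$.

Near the diagonal, $q$ is a smooth multiple of $q_0=\Delta\X/(s-t)=\int_0^1\bt(t+x(s-t))\,dx$. We have
\begin{gather*}
(s-t)\p_sq_0=\bt(s)-q_0,\qquad(s-t)\p_tq_0=q_0-\bt(t),\\
(s-t)^2\p_s\p_tq_0=\bt(s)+\bt(t)-2q_0 .
\end{gather*}
The right sides are $C^{0,\alpha}$ and vanish on the diagonal. Away from the diagonal, $\p_sq$, $\p_tq$ and $\p_s\p_tq$ are $C^{0,\alpha}$. By the chain rule, $|\p_sA_j|+|\p_tA_j|\leq C|s-t|^{\alpha-1}$, and $k_j=-\p_s\p_tA_j$ is admissible. The kernel $k_1$ has the stated form.

In particular $\int K(\X(s),t)\,dt=-\frac12\mathbb{I}$, and \eqref{e:RA} becomes
\begin{multline}\label{e:RA2}
\mu_0\U(s)=-\frac1{4\pi}\int\log\Big|2\sin\frac{s-t}2\Big|\,\p_t\Phi\,dt-\int(\p_tA_1)\Phi\,dt\\
-(\mu_1-\mu_2)\int(\p_tA_2)\U\,dt+\text{const}.
\end{multline}
The $s$ derivative of the first term on the right is $-\frac14\mc H\p_s\Phi$. For smooth $f$, integration by parts gives
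\[
-\p_s\int(\p_tA_j)f\,dt=\int(\p_sA_j)\,\p_t\big(f(t)-f(s)\big)\,dt=T_{k_j}f,
\]
since the boundary terms at $|s-t|=\veps$ are $O(\veps^\alpha)$. By density and Lemma \ref{l:ops}, the two ends of this identity agree as distributions for all $f\in H^{1/2}$. Differentiating \eqref{e:RA2} now gives \eqref{e:bie}.
\end{proof}

\end{document}
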